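\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The degrees of the roots of a Dehn twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D. McCullough and K. Rajeevsarathy showed that the Dehn twist about a
nonseparating curve in the closed orientable surface of genus $g+1$ has a
root of degree $n$ exactly when a certain system of congruences is
solvable. We determine asymptotically the $n$ for which this happens. For
every large $g$, the number of degrees has order
$g(\log\log g)^2/(\log g)^2$. For almost all $g$ it is asymptotic to
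$1.3238\ldots$ times this quantity, and apart from a vanishing proportion
of exceptions, the degrees are the odd
$n\leq (1.1611\ldots)\,g\log\log g/\log g$ whose consecutive divisors have
ratios at most $\log g$.
\end{abstract}

\maketitle

Which integers are the degrees of roots of a Dehn twist? Let $t_{g+1}$ be
the twist about a nonseparating curve in the closed orientable surface of
genus $g+1\geq 2$, and let the \textit{root set} $R(g)$ consist of the
$n>1$ for which $t_{g+1}$ is an $n^{th}$ power in the mapping class group.

D. Margalit and S. Schleimer~\cite{MS} discovered that $2g+1\in R(g)$.
D.~McCullough and K. Rajeevsarathy~\cite{MR}, and independently
N. Monden~\cite{Monden}, then matched the conjugacy classes of roots with
the solutions of a system of congruences. It is shown in~\cite{MR} that
$R(g)$ consists of odd numbers at most $2g+1$, and contains every odd $n>1$
with $(n-2)(n-1)/2\leq g$. Its prime elements and its elements $n\geq g$
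are found there as well. This leaves the composite $n$ between about
$\sqrt{2g}$ and $g$, and the authors remark that the whole set is hard to
extract from their theorem. The classification has since been carried over
to separating curves~\cite{R1}, fractional powers~\cite{R2},
multicurves~\cite{RV}, nonorientable surfaces~\cite{PS}, and
pseudo-periodic mapping classes~\cite{KR}. As far as we know, the order of
magnitude of $|R(g)|$ has only been located between $\sqrt g$ and $g$.

Our main result finds this order for every genus, and finds the set itself,
up to a negligible error, for almost every genus. An integer is called
\textit{$T$-dense} if no ratio of two consecutive divisors exceeds $T$.
With $\gamma$ denoting Euler's constant, put
\[ \kappa=\frac{1}{1-e^{-\gamma}}=2.2802\ldots,\qquad
\alpha=\kappa\log 2-1=0.5805\ldots,\]
and define $N(g)=g(\log\log g)^2/(\log g)^2$ and
\[ R^*(g)=\Big\{\,n\ \Big\vert\ n\text{ is odd and $(\log g)$-dense, and }
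1<n\leq 2\alpha\,\frac{g\log\log g}{\log g}\,\Big\}\ .\]

\begin{maintheorem}
As $g\to\infty$, we have $|R^*(g)|\sim\kappa\alpha N(g)$, and
\begin{enumerate}
\item[(a)] $|R^*(g)\setminus R(g)|=o(N(g))$.
\item[(b)] $|R(g)|=O(N(g))$.
\item[(c)] $|R(g)\setminus R^*(g)|=o(N(g))$ for $g$ in a set of natural
density $1$.
\end{enumerate}
\end{maintheorem}

\noindent So $|R(g)|\asymp N(g)$ for all large $g$, and
$|R(g)|\sim\kappa\alpha N(g)$ for almost all $g$, where
$\kappa\alpha=1.3238\ldots$. By (a), this constant is the limit inferior of
$|R(g)|/N(g)$. We have not been able to prove (c) for every $g$, and
Section~\ref{sec:exceptional} explains the difficulty.

In Section~\ref{sec:main} we eliminate the congruences and deduce the
theorem from three statements about divisors. As another application, we
show that for a typical odd $(\log n)$-dense $n$, the last genus with no
root of degree $n$ is asymptotic to $n\log n/(2\alpha\log\log n)$, whereas
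the general bound in~\cite{MR} is quadratic in $n$. The analogous question
for cyclic actions was studied as a Frobenius problem by C. O'Sullivan and
A. Weaver~\cite{OW}.

Section~\ref{sec:nondegrees} gives the obstructions to the existence of
roots. The construction of roots takes up Sections~\ref{sec:sums}
through~\ref{sec:gaps}, where we find how many divisors of a typical dense
integer are needed to represent every smaller integer. For sums of distinct
divisors, questions of this kind go back to P. Erd\H{o}s. Attacking them
greedily through the gaps between divisors is a known idea, which has been
applied to special integers such as factorials~\cite{Vose, TY, Hughes}. We
need it for a random dense integer, with the sharp constant. We rely on the
work of G. Tenenbaum, E. Saias, and A. Weingartner on dense integers, and on
the method of H. Maier and G. Tenenbaum~\cite{MT} of enlarging a set built
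from divisors by one prime factor at a time. Two estimates for dense
integers with small prime factors are left to Section~\ref{sec:lemmas}.

\section{The main theorem}
\label{sec:main}

A \textit{data set} of degree $n>1$ consists of an integer $g_0\geq 0$,
units $a$ and $b$ modulo $n$, divisors $n_1,\ldots,n_r>1$ of $n$, and units
$c_i$ modulo $n_i$, such that
\[ a+b\equiv ab\qquad\text{and}\qquad
a+b+\sum_{i=1}^r\frac{n}{n_i}\,c_i\equiv 0\pmod n\ .\]
Its \textit{genus} $g$ is given by
\begin{equation}
\frac{2g}{n}=2g_0+\sum_{i=1}^r\Big(1-\frac1{n_i}\Big)\ .
\label{eq:genus}
\end{equation}
By \cite[Theorem 1.1]{MR}, $n\in R(g)$ if and only if there is a data set
of degree $n$ and genus $g$. That is the only topology we will use. Our
first step is a version of W. Harvey's least common multiple condition for
cyclic actions~\cite{Harvey} (see also~\cite{R1}).

\begin{proposition}
An integer $n>1$ lies in $R(g)$ if and only if it is odd and
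\eqref{eq:genus} holds for some $g_0\geq 0$ and some integers $n_i>1$ whose
least common multiple is $n$.
\label{prop:criterion}
\end{proposition}

\begin{proof}
In a data set, $a$, $b$, and $a+b$ are all units, so $n$ is odd. Also
$\sum (n/n_i)c_i$ is a unit, so the $n/n_i$ have no common factor, and the
least common multiple of the $n_i$ is $n$.

For the converse take $a=b=2$. It suffices to choose the $c_i$ as units
modulo each prime power $p^e$ exactly dividing $n$. Put $c_i=1$ whenever
$p$ divides $n/n_i$. There remain $k\geq 1$ terms $(n/n_i)c_i$, which can be
arbitrary units and must add up to a prescribed unit $w$. This is achieved
by $w=2^{k-1}w-w-2w-\cdots-2^{k-2}w$.
\end{proof}

Let $h(n)$ be the least number such that every positive integer less than
$n$ is a sum of at most $h(n)$ divisors of $n$, repetitions being allowed.

\begin{corollary}
If $n>1$ is odd and $2g\geq n(h(n)+1)$, then $n\in R(g)$.
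\label{coro:sufficient}
\end{corollary}

\begin{proof}
There are proper divisors $d_1=1,d_2,\ldots,d_r$ of $n$ with
$r\leq h(n)+1$ and $\sum d_i\equiv -2g\pmod n$. Then $2g-\sum(n-d_i)$ is
nonnegative, even, and divisible by $n$, so it has the form $2g_0n$. Take
$n_i=n/d_i$.
\end{proof}

The letters $p$ and $q$ denote primes. We write $P^+(n)$ for the largest
prime factor of $n$, and $n_{\leq t}$ and $n_{<t}$ for the largest divisors
of $n$ composed of primes $p\leq t$ and $p<t$. As usual $\tau(n)$ counts
divisors, and $\omega(n)$ and $\Omega(n)$ count prime factors without and
with multiplicity. Let $\D(x,T)$ be the set of $T$-dense $n\leq x$, and
$D(x,T)$ its size. We will use the following known results, in which
$T\geq 2$.
\begin{enumerate}
\item[(D1)] An integer $n$ is $T$-dense if and only if $p\leq Tn_{<p}$ for
every $p\mid n$ \cite[Lemma 2.2]{Ten}.
\item[(D2)] $D(x,T)\asymp x\log T/\log(xT)$ for $x\geq 1$
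\cite[Theorem 1]{Saias}. By partial summation, $\sum 1/a\ll\log T$ when $a$
runs over the $T$-dense integers in $[z,z^4]$, for any $z\geq 2$.
\item[(D3)] $D(x,T)\sim\kappa x\log T/\log x$ when $T\to\infty$ and
$\log T=o(\log x)$ \cite[Corollary 2]{W1}.
\item[(D4)] For $T\leq(\log x)^2$, both $\omega(n)$ and $\Omega(n)$ are
$(\kappa+o(1))\log\log x$ for all but $o(D(x,T))$ of the $n\in\D(x,T)$
\cite[Theorem 1]{W2}. For these $n$, therefore,
$\tau(n)=(\log x)^{1+\alpha+o(1)}$.
\end{enumerate}
We also use Mertens' estimates, the prime number theorem, and the sieve
bound $O(Y/\log z)$ for the number of integers up to $Y\geq z\geq 2$ having
no prime factor less than $z$.

\begin{theorem}
As $g\to\infty$, we have $|R^*(g)|\sim\kappa\alpha N(g)$, and
\begin{enumerate}
\item[(a)] $|R^*(g)\setminus R(g)|=o(N(g))$.
\item[(b)] $|R(g)|=O(N(g))$.
\item[(c)] $|R(g)\setminus R^*(g)|=o(N(g))$ for $g$ in a set of natural
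density $1$.
\end{enumerate}
\label{thm:main}
\end{theorem}

The proof rests on the next three statements, which are established in the
later sections. Put $x_g=g\log\log g/\log g$.

\begin{proposition}
Fix $B\geq 1$. For large $g$, all but $O(N(g)/B)$ elements of $R(g)$ are
$(\log g)^6$-dense and lie in $(x_g/B,\,Bx_g]$. The implied constant is
absolute.
\label{prop:pointwise}
\end{proposition}

\begin{lemma}
Let $n$ be odd, and consider the genera $g$ with $n\in R(g)$.
\begin{enumerate}
\item[(a)] If $n$ is not $T$-dense, those with $g\leq kn$ lie in at most
$(3k+1)n/T$ residue classes modulo $n$.
\item[(b)] Fix $0<\eps<1$. If $\tau(n)\leq(\log n)^{1+\alpha+\alpha\eps}$,
those with $g\leq(1-\eps)n\log n/(2\alpha\log\log n)$ lie in $o(n)$ residue
classes modulo $n$, as $n\to\infty$.
\end{enumerate}
\label{lem:classes}
\end{lemma}

\begin{theorem}
For each $\eps>0$, all but $o(D(x,\log x))$ of the $n\in\D(x,\log x)$
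satisfy
\[ h(n)\leq\frac{1+\eps}{\alpha}\cdot\frac{\log x}{\log\log x}\ .\]
\label{thm:sums}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (D1), the number of even elements of $\D(x,T)$ lies between $D(x/2,T)$
and $D(x/2,2T)$. So in the range of (D3), asymptotically half of the dense
integers are odd. This gives the size of $R^*(g)$. Part (b) is
Proposition~\ref{prop:pointwise} with $B=1$.

For (a), fix a small $\eps>0$ and put $x=(1-2\eps)2\alpha x_g$. By (D3),
all but $O(\eps N(g))$ elements of $R^*(g)$ are in $\D(x,\log x)$. By
Theorem~\ref{thm:sums}, all but $o(N(g))$ of these satisfy
\[ n(h(n)+1)\leq(1-2\eps)(1+\eps+o(1))\,2g\leq 2g\ ,\]
and so are in $R(g)$ by Corollary~\ref{coro:sufficient}.

For (c), we average $|R(g)\setminus R^*(g)|$ over $X<g\leq 2X$. Fix a small
$\eps$ and a large $B$. By Proposition~\ref{prop:pointwise}, at a cost of
$O(N(X)/B)$ we may restrict to the $(\log 2X)^6$-dense $n$ in
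$[x_X/B,\,2Bx_X]$. By (D2) there are $O_B(N(X))$ of them. Each is less than
$X$, so a residue class modulo $n$ contains at most $2X/n$ of our genera.

If $n$ is not $(\log X)$-dense, then Lemma~\ref{lem:classes}(a) with
$k=2BX/x_X$ shows that $n\in R(g)$ for a proportion $O(B/\log\log X)$ of
the genera. Such $n$ contribute $o(N(X))$ to the average. By (D4), so do
the $(\log X)$-dense $n$ with $\tau(n)>(\log n)^{1+\alpha+\alpha\eps}$.

Any other $n\in R(g)\setminus R^*(g)$ is odd and $(\log g)$-dense, so it
exceeds $2\alpha x_g$. By (D3), only $O(\eps N(X))$ of them are at most
$(1+2\eps)2\alpha x_g$. For the larger ones, $g$ is in the range of
Lemma~\ref{lem:classes}(b), so each such $n$ is counted for $o(X)$ genera.

The average is therefore $\ll(\eps+1/B+o(1))N(X)$. Since $\eps$ and $B$ are
arbitrary, it is $o(N(X))$, and (c) follows by Markov's inequality.
\end{proof}

\begin{corollary}
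For all but a proportion $o(1)$ of the odd $n\in\D(x,\log x)$, the largest
$g$ for which $t_{g+1}$ has no root of degree $n$ is
\[ \Big(\frac{1}{2\alpha}+o(1)\Big)\frac{n\log n}{\log\log n}\ .\]
\end{corollary}

\begin{proof}
Almost all such $n$ have $\log n\sim\log x$. The upper bound is
Corollary~\ref{coro:sufficient} with Theorem~\ref{thm:sums}. For the lower
bound use (D4), and note that the last $n$ integers in the range of
Lemma~\ref{lem:classes}(b) represent every residue class.
\end{proof}

\section{Integers that are not degrees}
\label{sec:nondegrees}

Suppose that $n\in R(g)$. Since every $n_i\geq 3$, equation
\eqref{eq:genus} gives
\begin{equation}
1\leq r\leq\frac{3g}{n}\qquad\text{and}\qquad
-2g\equiv\sum_{i=1}^r\frac{n}{n_i}\pmod n\ .
\label{eq:necessary}
\end{equation}
If $n$ is not $T$-dense, there is a prime $p\mid n$ with $p>Ta$, where
$a=n_{<p}$. Each $n_i$ either divides $a$ or is at least $p$, so
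\begin{equation}
-\frac{2g}{n}\in\frac1a\,\mathbb Z+\Big[0,\frac rp\Big]\ .
\label{eq:gap}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
Since $n$ is odd, we may count the classes of $2g$. In (a), \eqref{eq:gap}
confines $-2g/n$ modulo $1$ to $a$ intervals of length $3k/p$. Each
contains at most $(3k+1)n/p$ multiples of $1/n$, and $a/p<1/T$.

For (b), put $L=\log n$, $\lambda=\log L$, and
$k=(1-\eps)L/(\alpha\lambda)$, so that $\sum(1-1/n_i)\leq k$. The $n_i$ that
are at most $\lambda$ can be chosen in at most $(2k+1)^\lambda=n^{o(1)}$
ways. There are at most $k'=\lceil k/(1-1/\lambda)\rceil$ others, and the
number of ways to choose them, without regard to order, is at most
\[ \binom{\tau(n)+k'}{k'}\leq\Big(\frac{e(\tau(n)+k')}{k'}\Big)^{k'}
\leq\exp\big((\alpha+\alpha\eps+o(1))\lambda k'\big)=n^{1-\eps^2+o(1)}\ .\]
By \eqref{eq:necessary}, the $n_i$ determine the class of $2g$.
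\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
Put $L=\log g$ and $\lambda=\log L$. Sets of size $O(g/L^2)$ are
negligible. All degrees are at most $3g$, and $\sum_{n\leq 3g}\tau(n)\ll
gL$, so we may assume that $n>g/L^2$ and $\tau(n)\leq L^4$. In particular
$r\leq 3L^2$.

Suppose that $n$ is not $L^6$-dense. Write $n=ab$ with $a$ as in
\eqref{eq:gap}. Then $2g/b$ is within $3L^{-4}$ of an integer, and
$b^2>L^6n>gL^4$. For $b$ in a dyadic range $(Y,2Y]$, there are $O(g/Y)$
possibilities for that integer. Each confines $b$ to an interval of length
$O(Y^2/(gL^4))$, and $Y^2/(gL^4)\gg 1$. So there are $O(Y/L^4)$ choices of
$b$, and at most $3g/Y$ of $a$. Summing over the $O(L)$ ranges gives
$O(g/L^3)$ such $n$.

We may now assume that $n$ is $L^6$-dense. By (D2), there are $O(N(g)/B)$
such $n\leq x_g/B$. It remains to treat the ranges $x<n\leq 2x$, where
$x=wx_g$ and $w=2^iB\leq 3L/\lambda$ with $i\geq 0$. Here
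$r\leq 3L/(w\lambda)$.

Let $p=P^+(n)$, and let $\Sigma$ be the sum of those $n/n_i$ that are not
divisible by $p$. These divide $n/p$, so once $n/p$ is given, $\Sigma$ has
at most $(L^5)^{3L/(w\lambda)}=g^{15/w}$ possible values. By
\eqref{eq:necessary}, $p$ divides $2g+\Sigma\leq 5g$, which leaves $O(L)$
choices for $p$. So with $y=g^{15/w}L^5$, the number of $n$ having $p>y$ is
\[ \ll (g/y)\,g^{15/w}L=g/L^4\ .\]
The total over the $O(\lambda)$ values of $w$ is negligible.

Since $\log y\leq 30L/w$, the remaining $n$ have no prime factor exceeding
$(2x)^{40/w}$. By Lemma~\ref{lem:smooth} below, their number is
$\ll e^{-w/400}x\lambda/L=we^{-w/400}N(g)$. The sum of this over $w=2^iB$
is $O(N(g)/B)$.
\end{proof}

\section{Sums of few divisors}
\label{sec:sums}

Through Section~\ref{sec:gaps}, we fix $0<\eps<1/2$, let $x$ be large, and
put
\[ L=\log x,\qquad\lambda=\log L,\qquad T=L^{1-\eps},\qquad
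\theta=\log T+2c_0+1\ .\]
Here $c_0$ is a constant such that $\sum_{p\leq t}\log p/(p-1)$ is within
$c_0$ of $\log t$ for all $t\geq 1$. For a positive integer $m$ and
$0<s\leq\theta$, define
\begin{gather*}
W(m)=\log m+\theta,\qquad I(m)=[0,W(m)],\\
A_s(m)=\bigcup_{d\mid m}\,[\log d,\log d+s],\qquad
B_s(m)=I(m)\setminus A_s(m)\ .
\end{gather*}
Let $\rho_s(m)$ and $\beta_s(m)$ be the proportions of $I(m)$ occupied by
$A_s(m)$ and $B_s(m)$.

We say simply that $m$ is \textit{dense} if it is $e^\theta$-dense. This
means that $A_\theta(m)=I(m)$, or equivalently that $\log p\leq W(m_{<p})$
for all $p\mid m$. If $\log p\leq W(m)$, then $I(mp)$ is the union of
$I(m)$ and $I(m)+\log p$, so $mp$ is dense whenever $m$ is.

\begin{lemma}
Let $m$ be dense and $c\mid m$. Then
\begin{enumerate}
\item[(a)] $I(m)$ is the union of the translates $I(c)+\log d$ with
$d\mid m/c$.
\item[(b)] $\rho_s(m)\geq\rho_s(c)/2$.
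\item[(c)] In any interval $J\subset I(m)$ with $|J|\geq 3W(c)$, the set
$A_s(m)$ occupies a proportion at least $\rho_s(c)/6$, and $B_s(m)$ a
proportion at most $4\beta_s(c)$.
\end{enumerate}
\label{lem:cover}
\end{lemma}

\begin{proof}
Multiply $c$ by the prime factors of $m/c$ in increasing order. When we
come to $p$, the current product is a multiple of $m_{<p}$, so its value of
$W$ is at least $\log p$. This proves (a).

Each $A_s(c)+\log d$ lies in $A_s(m)$. In a minimal family of translates
covering a given interval, no point lies in more than two members. Covering
$I(m)$ takes at least $W(m)/W(c)$ translates, which gives (b). Covering the
middle third of $J$ takes at least $|J|/(3W(c))$ translates, all inside
$J$. A minimal family covering $J$ lies in an interval of length $2|J|$, so
it has at most $4|J|/W(c)$ members. These two observations give~(c).
\end{proof}

The first of the next two propositions says that the divisors of a typical
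dense integer come very close to a positive proportion of all points. The
second improves a positive proportion to all points outside a few short
intervals. They are proved in Sections~\ref{sec:random} and~\ref{sec:gaps}.

\begin{proposition}
Let $s=L^{-\alpha+\eps}$. There is a $\delta\in(0,\eps)$, depending only on
$\eps$, with the following property. For each $\eta>0$ there is a $\rho>0$
such that for large $x$, all but a proportion $\eta$ of the $n\in\D(x,T)$
have $\rho_s(n_{\leq t})\geq\rho$, where $\log t=L^{1-\delta}$.
\label{prop:doubling}
\end{proposition}

\begin{proposition}
Fix $0<a<b<1$ and $\rho>0$. Let $1/L\leq s\leq\theta/2$ and $\log t=L^a$.
With $o(D(x,T))$ exceptions, if $n\in\D(x,T)$ and
$\rho_s(n_{\leq t})\geq\rho$, then $B_{2s}(n)$ can be covered by at most
$\lambda$ intervals of length $L^b$.
\label{prop:closing}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
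Take $\delta$ from Proposition~\ref{prop:doubling}, and put
$s_1=\delta\theta/10$ and $s_2=L^{-\alpha+\eps}$. Every dense $m$ has
$\rho_{s_1}(m)\geq\delta/10$. Apply Proposition~\ref{prop:closing} to $s_1$
with $(a,b)=(\eps/4,\eps/2)$, and to $s_2$ with
$(a,b)=(1-\delta,1-\delta/2)$. Since $\eta$ is arbitrary, we find that for
almost all $n\in\D(x,T)$, the sets $B_{2s_1}(n)$ and $B_{2s_2}(n)$ are
covered by $\lambda$ intervals of lengths $L^{\eps/2}$ and $L^{1-\delta/2}$
respectively.

To represent a positive integer $k<n$, take the largest divisor $d$ of $n$
with $d\leq k$, subtract $\lfloor k/d\rfloor$ copies of it, and repeat with
the remainder. Each round at least halves $k$. There are three kinds of
rounds.
\begin{enumerate}
\item[(i)] Those with $\log k\in B_{2s_1}(n)$. There are
$O(\lambda L^{\eps/2})$ of them, and each uses at most $T=L^{1-\eps}$
terms.
\item[(ii)] The others with $\log k\in B_{2s_2}(n)$. There are
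$O(\lambda L^{1-\delta/2})$ of them, and each uses at most
$e^{2s_1}\ll L^{\delta/5}$ terms.
\item[(iii)] Those with $\log k\in A_{2s_2}(n)$. Each uses one term and
leaves a remainder at most $2s_2k$, so there are at most
$1+L/\log(1/(2s_2))$ of them.
\end{enumerate}
Thus $h(n)\leq(1+o(1))L/((\alpha-\eps)\lambda)$. By (D3), $\D(x,T)$ makes
up a proportion $1-\eps+o(1)$ of $\D(x,L)$. Since $\eps$ can be taken
arbitrarily small, the theorem follows.
\end{proof}

\section{A random dense integer}
\label{sec:random}

Fix $v\geq 10$ and put $y=x^{1/v}$. Let $m=\prod_{p\leq y}p^{\nu_p}$, where
the $\nu_p$ are independent and $\bP(\nu_p=j)=(1-1/p)p^{-j}$. We reveal the
$\nu_p$ in increasing order of $p$. Then
\[ M_t=W(m_{\leq t})-c_0-\sum_{p\leq t}\frac{\log p}{p-1}\qquad
(1\leq t\leq y)\]
is a martingale with $M_1\asymp\theta$, and
\begin{equation}
W(m_{\leq t})-\log t-2c_0\leq M_t\leq W(m_{\leq t})-\log t\ .
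\label{eq:slack}
\end{equation}
We say that $m$ is \textit{alive} at $t$ if $M_{t'}\geq 1$ for all
$t'\leq t$. In that case $m_{\leq t}$ is dense, by \eqref{eq:slack}.

Let $M^*$ be $M$ stopped when it first falls below $1$. Its downward steps
are at most $\log 2$, so it is a positive martingale. We work with Doob's
transform, the probability measure $\bQ$ having density $M^*_y/M_1$ with
respect to $\bP$. It has the following properties.
\begin{enumerate}
\item[(Q1)] If $c$ is a value of $m_{\leq t}$ for which $m$ is alive at
$t\geq 2$, then
\[ \bQ(m_{\leq t}=c)=\frac{M_t}{M_1}\cdot\frac1c\prod_{p\leq t}
\Big(1-\frac1p\Big)\asymp\frac{M_t}{\theta c\log t}\ .\]
\item[(Q2)] Given the past up to $t$, the probability that $M^*$ later
falls to $\Delta$ or below is at most $\Delta/M^*_t$. This is the maximal
inequality for the $\bQ$-martingale $1/M^*$.
\item[(Q3)] Given the past before $p$, the probability that $p\mid m$ is at
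least $1/p$. For $M^*$ does not decrease at $p$ when $\nu_p\geq 1$.
\end{enumerate}

\begin{lemma}
For any set $E$ of integers, the proportion of $n\in\D(x,T)$ with
$n_{\leq y}\in E$ is
\[ \ll v\,\bQ(m\in E\text{ and $m$ is alive at }y)+e^{-v/10}+o(1)\ ,\]
with an absolute implied constant.
\label{lem:transfer}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:smooth} and (D2), it suffices to count the $n>x^{1/2}$
with $c=n_{\leq y}\leq x^{1/2}$. Such an $n$ has a prime factor exceeding
$y$. So (D1) gives $t\leq Tn_{\leq t}$ for all $t\leq y$, and by
\eqref{eq:slack} the outcome $m=c$ is alive at $y$.

The sieve bound shows that $O(x/(c\log y))$ integers $n$ have a given $c$.
Suppose that $M_y<\log y$ for this $c$. The least prime factor $p$ of $n/c$
satisfies $y<p\leq Tc\leq ye^{M_y}<y^2$. The sum of $1/p$ over this range
is $O(M_y/\log y)$, and each $p$ accounts for $O(x/(cp\log y))$ integers
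$n$. So in either case, the number of $n$ with the given $c$ is
\[ \ll\frac{xM_y}{c\log^2y}\ll\frac{x\theta}{\log y}\,\bQ(m=c)\ll
v\,D(x,T)\,\bQ(m=c)\ .\qedhere\]
\end{proof}

Two more estimates will be needed. For $u\geq 2\theta$, we have
\begin{equation}
\sum\frac{W(c)^2}{c}\ll\theta u^2\ ,
\label{eq:moment}
\end{equation}
where $c$ runs over the dense integers with $P^+(c)\leq e^{2u}$ and
$W(c)\geq u$. This follows from (D2) for $c\leq e^{2u}$, and from
Lemma~\ref{lem:rankin} with $z=e^{2u}$ for larger $c$. Next, if $a>0$ is
fixed and $J\subset[L^a,\infty)$ is a union of $O(L^2)$ bounded intervals,
the prime number theorem with its classical error term gives
\begin{equation}
\sum_{\log p\in J}\frac1p=\int_J\frac{d\ell}{\ell}+O(L^{-5})\ .
\label{eq:pnt}
\end{equation}
When $s\geq 1/L$, each component of $A_s(c)$ has length at least $1/L$. So
\eqref{eq:pnt} applies to the part of any reflected translate of $A_s(c)$
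or $B_s(c)$ lying in a subinterval of $[L^a,L]$.

\begin{proof}[Proof of Proposition~\ref{prop:doubling}]
Since $\kappa\log 2=1+\alpha$, we can fix $\xi>0$ with
\[ (\kappa-2\xi)\log(2-\xi)\geq 1+\alpha-\eps/2\ .\]
Call $p$ \textit{central} if $L^\delta<\log p\leq L^{1-\delta}$, and let
$\omega'(n)$ count the noncentral prime factors of $n$. The noncentral
primes up to $x$ have reciprocal sum $2\delta\lambda+O(1)$, so
\[ \sum_{n\leq x}\delta^{-\omega'(n)}\leq
x\prod_{\substack{p\leq x\\ \text{noncentral}}}
\Big(1+\frac{1}{\delta p}\Big)\ll_\delta xL^2\ .\]
Fix $\delta<\eps$ with $\xi\log(1/\delta)\geq 8$. Then only $O(x/L^2)$
integers $n\leq x$ have $\omega'(n)>\xi\lambda/2$. By (D4), almost all
$n\in\D(x,T)$ have at least $(\kappa-\xi)\lambda$ central prime factors.

Call a central prime $p$ \textit{wasteful} for $c$ if $\rho_s(c)<2\rho$
and the set $A=A_s(c)$ satisfies $|A\cap(A+\log p)|>\xi|A|$. Let
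$u=2^iL^\delta$ with $i\geq 0$ and $u\leq L^{1-\delta}$. By \eqref{eq:pnt},
\[ \sum_{u<\log p\leq 2u}\frac{|A\cap(A+\log p)|}{p}
=\int_A\ \sum_{\substack{u<\log p\leq 2u\\ \log p\in z-A}}\frac1p\,dz
\leq|A|\Big(\frac{|A|}{u}+O(L^{-5})\Big)\ .\]
So if $W(c)\geq u$, the primes in this range that are wasteful for $c$ have
reciprocal sum $\ll\rho W(c)/(\xi u)$.

Consider the event that $m$ is alive just before $p$, $m_{<p}=c$, and
$p\mid m$. It forces $W(c)\geq\log p$, and then
$M_p\leq(1+\nu_p)W(c)$. So its $\bQ$-probability is
$\ll W(c)/(\theta cp\log p)$. Summing over $p$ and $c$ and using
\eqref{eq:moment}, each value of $u$ contributes $O(\rho/\xi)$ to the
expected number of such events with $p$ wasteful for $c$. There are
$O(\lambda)$ values of $u$. Hence the probability that $m$ is alive at $y$,
and has more than $\xi\lambda$ prime factors $p$ wasteful for $m_{<p}$, is
$O(\rho/\xi^2)$.

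Choose $v$ large and then $\rho$ small. By Lemma~\ref{lem:transfer}, all but
a proportion $\eta$ of the $n\in\D(x,T)$ have at least
$(\kappa-2\xi)\lambda$ central prime factors $p$ that are not wasteful for
$n_{<p}$. Suppose that $\rho_s(n_{<p})<2\rho$ for all of these. Then
adjoining each one multiplies the measure of $A_s$ by at least $2-\xi$, so
\[ |A_s(n)|\geq s(2-\xi)^{(\kappa-2\xi)\lambda}\geq L^{1+\eps/2}>W(n)\ ,\]
which is impossible. So $\rho_s(n_{<p})\geq 2\rho$ for some central $p$,
and Lemma~\ref{lem:cover}(b) gives $\rho_s(n_{\leq t})\geq\rho$.
\end{proof}

\section{Closing the gaps}
\label{sec:gaps}

In this section we prove Proposition~\ref{prop:closing}. We may assume that
$\rho\leq 1/2$. Probabilities of events involving $m$ refer to $\bQ$. A
\textit{core at scale $u$} is a dense divisor $c$ of $m_{\leq e^u}$ with
$W(c)\leq u$.

We first describe a \textit{trial}, which attempts to improve a core. It
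depends on fixed integers $j\geq 2$ and $K\geq 16(j+1)(3j+2)$. Let
$L^a\leq u\leq L^b$ and $H=(3j+2)u$. Suppose that $c$ is a core at scale
$u$, determined by $m_{\leq e^u}$, and that $\beta_s(c)\leq\beta$, where
$1/L\leq\beta\leq 1-\rho$.

The first requirement of the trial is that $m$ be alive at $e^{2u}$ and
have at least $K$ prime factors with logarithms in $(u,2u]$. If this holds,
we multiply $c$ by the prime factors of $m_{\leq e^{2u}}/c$ in increasing
order, until we reach a dense integer $c'$ with $Ku\leq W(c')\leq(K+2)u$.

For $1\leq i\leq j$, let $q_i$ be a prime with $\log q_i$ in
$J_i=((3i-1)u,(3i+2)u]$. Put
\[ c''=c'q_1\cdots q_j,\qquad Z=[H,W(c')],\qquad
\pi=\min(11\beta,\,1-\rho/16)\ .\]
Then $c''$ is dense and $W(c'')\leq 2Ku$. Call $(q_1,\ldots,q_j)$
\textit{good} if
\begin{equation}
|Z\cap B_s(c'')|\leq 2\pi^j|Z|\ .
\label{eq:good}
\end{equation}
The trial \textit{succeeds} if the first requirement holds and
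$m_{\leq e^H}/m_{\leq e^{2u}}$ is the product of a good tuple. In that case
$c''$ is a core at scale $2Ku$.

\begin{lemma}
Given the past up to $e^u$, the probability that the trial succeeds or $m$
is not alive at $e^H$ is at least a positive constant depending only on $j$
and $K$. After a success, $m$ is alive at $e^H$ and $M_{e^H}\geq Ku/3$.
\label{lem:trial}
\end{lemma}

\begin{proof}
Cut $(u,2u]$ into $K$ equal intervals. By (Q3), with probability $\gg_K 1$
each contains the logarithm of a prime factor of $m$. So we may condition
on the past up to $e^{2u}$ and assume that the first requirement holds.

For the moment, choose the $q_i$ independently, with probabilities
proportional to $1/q_i$. For $z\in Z$, the interval $z-J_i$ lies in $I(c')$
and has length $3u\geq 3W(c)$. By Lemma~\ref{lem:cover}(c), $B_s(c')$
occupies a proportion at most $\min(4\beta,1-\rho/6)$ of it. The weight
$1/\ell$ varies by a factor at most $5/2$ on $J_i$. So by \eqref{eq:pnt},
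the probability that $z-\log q_i\in B_s(c')$ is at most
\[ \min(10\beta,\,1-\rho/15)+O(L^{-5})\leq\pi\ .\]
If $z\in B_s(c'')$, then this event occurs for every $i$. The expected
measure of $Z\cap B_s(c'')$ is therefore at most $\pi^j|Z|$, and the tuple
is good with probability at least $1/2$. That is, the sum of
$1/(q_1\cdots q_j)$ over good tuples is $\gg_j 1$.

By \eqref{eq:slack}, $M_{e^{2u}}\geq(K-3)u$, and $M$ can lose at most
$3ju+2c_0$ between $e^{2u}$ and $e^H$. So $m$ remains alive, and
$M_{e^H}\geq M_{e^{2u}}/2\geq Ku/3$. The conditional $\bQ$-probability of
any given tuple is then at least half of its $\bP$-probability, which is
$\gg_j 1/(q_1\cdots q_j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closing}]
We claim that for fixed $v$, the following event has probability $o(1)$:
$m$ is alive at $y$ and $\rho_s(m_{\leq t})\geq\rho$, but $B_{2s}(m)$ cannot
be covered by two intervals of length $L^b$.

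The claim implies the proposition. For $n/n_{\leq y}$ has at most $v$ prime
factors, so by Lemma~\ref{lem:cover}(a), $B_{2s}(n)$ lies in $2^v$
translates of $B_{2s}(n_{\leq y})$, and $2^{v+1}\leq\lambda$ for large $x$.
By Lemma~\ref{lem:transfer}, the proportion of exceptional $n$ is
$O(e^{-v/10})+o(1)$, and $v$ is arbitrary.

To prove the claim, fix $a<a_1<a_2<a_3<b$. By (Q1) and \eqref{eq:moment},
the probability that $m$ is alive at $t$ and $W(m_{\leq t})>L^{a_1}$ is
$O(L^{a-a_1})$. So we may start with the core $c=m_{\leq t}$ at scale
$L^{a_1}$, and with $\beta=1-\rho$. We will run trials at scales increasing
by a factor $2K$ each time, so that they involve disjoint ranges of primes.
After a failure we keep the old core. When counting successes we may regard
every trial as successful once $m$ is no longer alive, since such outcomes
do not belong to our event. Lemma~\ref{lem:trial} then shows that the
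number of successes dominates a binomial variable with a fixed positive
success probability.

\smallskip
\noindent\textit{First stage.} Choose $j$ with
$11(1-\rho/16)^{j-1}\leq 1/8$, so that $2\pi^j\leq\beta/4$, and put
$K=16(j+1)(3j+2)$. Suppose that a trial succeeds. The complement of $Z$ in
$I(c'')$ consists of two intervals, each of length at least $3u$, with total
length at most $(j+1)H\leq W(c'')/16$. By Lemma~\ref{lem:cover}(c),
$B_s(c'')$ occupies a proportion at most $4\beta$ of each. Together with
\eqref{eq:good}, this gives $\beta_s(c'')\leq\beta/2$. We then replace $c$
by $c''$ and $\beta$ by $\beta/2$.

Run these trials at the scales from $L^{a_1}$ to $L^{a_2}$. Their number is
$\gg\lambda$ and at most $1+\lambda/\log(2K)$, so $\beta$ stays above
$1/L$. With probability $1-o(1)$ there are $\gg\lambda$ successes. We then
have a core with $\beta_s(c)\leq L^{-\sigma}$, where $\sigma\in(0,1)$ is a
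constant.

\smallskip
\noindent\textit{Second stage.} Now take $\beta=L^{-\sigma}$,
$j=\lceil 4/\sigma\rceil$, and any fixed $K\geq 16(j+1)(3j+2)$. Continue
with trials having these parameters, and stop at the first success. With
probability $1-o(1)$ it comes at a scale $u\leq L^{a_3}$. By
\eqref{eq:good}, $|Z\cap B_s(c'')|\ll L^{-3}$, which is less than $s$. So
every subinterval of $Z$ of length $s$ meets $A_s(c'')$, and
\[ [H+s,\,W(c')]\subset A_{2s}(c'')\ .\]
Thus $A_{2s}(c'')$ contains an interval of length at least $W(c'')-\Delta$,
where $\Delta=(j+2)H$.

By Lemma~\ref{lem:trial} and (Q2), with conditional probability
$1-O(j^2/K)$ we have $M_{t'}>\Delta$ for all $e^H\leq t'\leq y$. Assume
this, and multiply $c''$ by the prime factors of $m/c''$ in increasing
order. When we come to $p$, the current product $f$ satisfies
$\log p\leq W(f)-\Delta$. For $\log p\leq H$ this holds because
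$W(f)\geq Ku\geq H+\Delta$. For $\log p>H$ it follows from
\eqref{eq:slack}, since $m_{<p}$ divides $f$. So an interval of length at
least $W(f)-\Delta$ in $A_{2s}(f)$ meets its translate by $\log p$, and the
two together form an interval of length at least $W(fp)-\Delta$ in
$A_{2s}(fp)$.

At the end, $B_{2s}(m)$ lies in two intervals of total length at most
$\Delta\leq L^b$. The event in the claim therefore has probability
$O(j^2/K)+o(1)$. Since $K$ can be chosen arbitrarily large after $j$, the
claim follows.
\end{proof}

\section{The exceptional genera}
\label{sec:exceptional}

One would like to know that Theorem~\ref{thm:main}(c) holds for all $g$, so
that $|R(g)|\sim\kappa\alpha N(g)$ without exceptions. What we have proved
for every genus is
\[ (\kappa\alpha-o(1))N(g)\leq|R(g)|\ll N(g)\ .\]
Genera are averaged only when Lemma~\ref{lem:classes} is applied, and the
serious case is part (b). If we specify which prime factors of $n$ make up
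each $n_i$, then \eqref{eq:genus} becomes a multilinear equation in those
primes, with constant term $2g$. The proof of
Proposition~\ref{prop:pointwise} solves such an equation for one prime,
which is enough for the order of magnitude. To get the sharp constant for a
single $g$ by this method, we would need a bound like $g^{o(1)}$ for the
number of solutions in many variables. Already for $xyz+x+y+z=g$, such a
bound is a conjecture of B. Conrey and N. Shah~\cite{CS}.

\section{Two lemmas on small prime factors}
\label{sec:lemmas}

Here we prove the two estimates postponed earlier. They depend only on
(D1), (D2), and standard facts. Bounds of this type appear in the work of
Saias~\cite{Saias}, and our proofs combine Rankin's trick with the
splitting used by P. Shiu~\cite{Shiu}. An \textit{initial segment} of an
integer is the product of its $k$ smallest prime factors, counted with
multiplicity, for some $k$. By (D1), initial segments of $T$-dense integers
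are $T$-dense. In this section $T\geq 2$ is arbitrary and the implied
constants are absolute.

\begin{lemma}
For $z\geq 2$, let $F(z)=\sum a^{-1+1/(2\log z)}$, where $a$ runs over the
$T$-dense integers with $P^+(a)\leq z<a$. Then $F(z)\ll\log T$.
\label{lem:rankin}
\end{lemma}

\begin{proof}
Put $\sigma=1/(2\log z)$. For $p\leq z$ we have
$p^\sigma=1+O(\sigma\log p)$ and $p^{\sigma-1}\leq\sqrt e/2<1$. So Mertens'
estimates give
\[ \prod_{q\leq p\leq z}(1-p^{\sigma-1})^{-1}\ll\frac{\log z}{\log q}
\qquad(2\leq q\leq z)\ .\]
In particular, $F^*=\sup_{2\leq z\leq z_0}F(z)$ is finite for each $z_0$.

Let $z\leq z_0$, and write $a=a_1a_2$, where $a_1$ is the shortest initial
segment exceeding $z$. Then $a_1\leq z^2$, and the prime factors of $a_2$
lie in $[P^+(a_1),z]$. Summing over $a_2$ gives
\[ F(z)\ll\sum_{a_1}\frac{\log z}{a_1\log P^+(a_1)}\ .\]
Let $w_0\geq 1$. By (D2), the terms with $P^+(a_1)>z^{1/w_0}$ contribute
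$O(w_0\log T)$. For $w=2^iw_0$, the terms with
$z^{1/(2w)}<P^+(a_1)\leq z^{1/w}$ occur only if $z^{1/w}\geq 2$, and since
$a_1>z$ they contribute $\ll we^{-w/2}F(z^{1/w})$. Hence
\[ F^*\ll w_0\log T+F^*\sum_{i\geq 0}2^iw_0\,e^{-2^{i-1}w_0}\ .\]
If $w_0$ is a large enough absolute constant, the last term can be absorbed
on the left.
\end{proof}

\begin{lemma}
Let $x\geq T$, $v>0$, and $y=x^{1/v}$. The number of $n\in\D(x,T)$ with
$n_{\leq y}>x^{1/2}$ is $\ll e^{-v/10}\,x\log T/\log x$.
\label{lem:smooth}
\end{lemma}

\begin{proof}
By (D2) we may assume that $v\geq 4$. Let $a$ be the shortest initial
segment of $n$ exceeding $x^{1/4}$. Then $P^+(a)\leq y$ and
$a\leq x^{1/2}$, and $n/a$ has no prime factor less than $P^+(a)$. By the
sieve bound, each $a$ arises from $O(x/(a\log P^+(a)))$ integers $n$.

For $w=2^iv$, the $a$ with $x^{1/(2w)}<P^+(a)\leq x^{1/w}$ have reciprocal
sum $\ll e^{-w/8}\log T$, by Lemma~\ref{lem:rankin} with $z=x^{1/w}$. So the
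number of $n$ is
\[ \ll\frac{x\log T}{\log x}\sum_{i\geq 0}2^iv\,e^{-2^iv/8}
\ll e^{-v/10}\,\frac{x\log T}{\log x}\ .\qedhere\]
\end{proof}

\end{document}
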